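\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\supp}{\mathop{\rm supp}}

\title{Thermodynamic Tree: One Bit of Free Energy and the Complexity of Attainability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How hard is it to find out whether thermodynamics allows a transition from a state $x$ to a state $y$? Gorban reduced this question to connectivity in the 1-skeleton of the balance polyhedron. For $n$ components and $m$ conservation laws, this graph may have exponential size. We solve the problem for perfect mixtures without constructing the skeleton, and we determine how far such a solution can go.

Attainability is decidable exactly in polynomial space. It is PSPACE-complete already for mixtures of diatomic molecules. We also study the barrier, the least amount of free energy that must be supplied on the way from $x$ to $y$. Up to an error $\varepsilon$, it is determined by $(m/\varepsilon)^{O(m)}$ components, however large $n$ is. This gives an approximation algorithm whose running time is polynomial in the input length, with degree independent of $m$. Under the exponential time hypothesis no exact algorithm has this property.

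If the free energy of $x$ exceeds that of $y$ by $\Delta\geq0$, in units of $RT$ per mole, then the entropy of mixing bounds the barrier by $\ln(1+e^{-\Delta})\leq\ln2$. We prove that this bound is the exact computational threshold. For every $\Delta$ and $\varepsilon>0$ it is PSPACE-hard to distinguish an allowed transition from one with a barrier of at least $\ln(1+e^{-\Delta})-\varepsilon$.
\end{abstract}

\section{Introduction}

\subsection{Motivation, ideas and a simple example}
The components, the conservation laws and the free energy of a closed chemical system are often known when its reaction mechanism is not. These data already forbid many transitions, and Gorban \cite{Gorban2013} determined which ones. His criterion is a connectivity test in the graph of vertices and edges of the balance polyhedron. This graph can be exponentially larger than the data that define it. The computational side of the problem in high dimensions was left open in \cite{Gorban2013}, and it is the subject of the present paper.

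Consider a perfect mixture of components $A_1,\ldots,A_n$ with amounts $N_i$, at constant temperature and unit volume. Its states form the {\em balance polyhedron}
$$D=\{N\in\mathbb R^n \mid N\geq0,\ \mathbf AN=b\},$$
which is assumed to be non-empty and bounded. The $m$ rows of the matrix $\mathbf A$ are the conservation laws. The free energy, divided by $RT$, is
\begin{equation}\label{G}
G(N)=\sum_{i=1}^nN_i\Big(\ln\frac{N_i}{c_i^*}-1\Big),\qquad c_i^*>0 .
\end{equation}
If $N$, $b$ and $c^*$ are divided by the same positive number, then so is $G$. We therefore assume throughout that the total amount satisfies
\begin{equation}\label{norm}
S(N)=\sum_iN_i\leq1\quad\mbox{on }D .
\end{equation}
A continuous path in $D$ is {\em admissible} if $G$ does not increase along it. We write $x\succsim y$ if such a path leads from $x$ to $y$, and $x\sim y$ if also $y\succsim x$. The quotient $D/\!\sim$ is the {\em thermodynamic tree}.

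The simplest example consists of two isomers, with $N_1+N_2=1$ and $c^*=(\kappa,1)$, $0<\kappa\leq1$. Put $\Delta=-\ln\kappa$ and $h(t)=-t\ln t-(1-t)\ln(1-t)$. Then $G=\psi(N_1)-1$, where
\begin{equation}\label{psi}
\psi(t)=\Delta t-h(t),\qquad \min\psi=\psi(\theta)=-\ln(1+\kappa),\qquad\theta=\frac{\kappa}{1+\kappa}.
\end{equation}
Pure $A_1$ lies higher than pure $A_2$ by $\Delta$. Nevertheless, the path between them first descends to the equilibrium $N_1=\theta$ and then has to climb by $\ln(1+e^{-\Delta})$.

In any perfect mixture, the straight segment between two states never requires a larger climb than in this example. In higher dimensions a detour may require a smaller climb, or none. We show that the search for detours has two regimes. When $m$ is small, the components fall into a bounded number of groups of nearly equivalent ones. Lumping a group can only decrease the entropy, and this leads to an efficient algorithm. When $m$ is large, a detour can encode an arbitrary computation in polynomial space. It is then hard even to tell whether a perfect detour exists or every path is essentially as bad as the segment.

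\subsection{Some history}
Attainable regions entered chemical engineering with Horn's work \cite{Horn1964}. Their thermodynamic version was developed by Gorban \cite{Gorban1984}, and the complete proofs, for any continuous strictly convex function on a bounded polyhedron, were given in \cite{Gorban2013}. The geometric part of this theory concerns the complement of a convex set in a polyhedron. The homotopy type of such complements has since been described through the faces that miss the convex set \cite{Altmann,Bludov}. These descriptions also use explicit lists of faces. We know of no earlier algorithm for thermodynamic attainability that avoids the 1-skeleton, and of no lower bound for this problem.

Other reachability problems of chemistry have been classified. For a given mechanism with continuous concentrations and no condition on the free energy, reachability is decidable in polynomial time \cite{Case}. For mass-conserving networks with integer numbers of molecules it is PSPACE-complete; see \cite{DotyZhu}. Minimization of entropy over a transportation polytope is NP-hard \cite{Kovacevic}, but this is a question about one state and not about paths.

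Our lower bounds use the theory of reconfiguration, which studies connectivity in the solution sets of combinatorial problems \cite{Gopalan,Ito}. Its analogue of the PCP theorem was proposed by Ohsaka \cite{Ohsaka} and proved by Hirahara and Ohsaka \cite{HO} and, independently, by Guruswami, Karthik C.~S., Manurangsi, Ren and Wu \cite{GKMRW}. Optimal inapproximability results for discrete problems followed \cite{HOcover,HOcsp}. The closest in spirit to ours concerns set covers \cite{HOcover}. There, passing through the union of two covers gives a trivial factor 2, and this factor cannot be improved. In our problem the states are continuous and the cost is an entropy, so a reduction has to control all mixed states.

\subsection{The barrier problem and its solution}
\begin{definition}
The junction level and the barrier for the states $x,y\in D$ are
$$\ell(x,y)=\max_{\varphi}\min_{0\leq t\leq1}G(\varphi(t)),\qquad\beta(x,y)=G(y)-\ell(x,y),$$
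where $\varphi$ runs over the continuous paths from $x$ to $y$ in $D$.
\end{definition}

On the tree, $\ell(x,y)$ is the level at which the descents from $x$ and from $y$ meet. We shall see in Sec.~\ref{sec:bar} that $x\succsim y$ if and only if $\beta(x,y)=0$, and that
\begin{equation}\label{onebit}
0\leq\beta(x,y)\leq\ln\big(1+e^{-(G(x)-G(y))}\big).
\end{equation}

In computational statements the data $\mathbf A,b,c^*,x,y$ are rational, and $L$ is their total length in bits. The skeleton algorithm of \cite{Gorban2013} stores a graph with $n^{O(m)}$ elements. It yields $\beta$ with error $2^{-p}$ in time $n^{O(m)}(L+p)^{O(1)}$. Our first two theorems improve on its memory and on its running time.

\begin{theorem}\label{T:space}
The relation $x\succsim y$ can be decided exactly in space $L^{O(1)}$. The problem is PSPACE-complete, even if all the components are diatomic and all $c_i^*$ are equal.
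\end{theorem}

For a set $J$ of components, let $D_J$ be the face of $D$ on which all other components are absent. Let $\ell_J$ be the junction level within $D_J$.

\begin{theorem}\label{T:reduce}
Let $0<\varepsilon\leq1/2$. In time polynomial in $L$ and $1/\varepsilon$ one can find a set $J$ of $(m/\varepsilon)^{O(m)}$ components and vertices $u,v$ of $D_J$ such that
\begin{equation}\label{reduce}
\ell(x,y)-\varepsilon\leq\min\Big\{\min_{[x,u]}G,\ \ell_J(u,v),\ \min_{[v,y]}G\Big\}\leq\ell(x,y).
\end{equation}
Consequently, $\beta(x,y)$ can be computed with error $\varepsilon$ in time $(m/\varepsilon)^{O(m^2)}L^{O(1)}$.
\end{theorem}

The next theorem is the main result. It shows that without a restriction on $m$ the elementary estimate (\ref{onebit}) cannot be refined by any efficient computation, unless P${}={}$PSPACE.

\begin{theorem}\label{T:gap}
Fix a rational $\kappa\in(0,1]$ and $0<\varepsilon<\ln(1+\kappa)$, and put $\Delta=-\ln\kappa$. For states with $\Delta\leq G(x)-G(y)\leq\Delta+\varepsilon$, it is PSPACE-hard to distinguish the cases
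$$x\succsim y\qquad\mbox{and}\qquad\beta(x,y)\geq\ln(1+e^{-\Delta})-\varepsilon .$$
This holds for systems in which $S=1$ on $D$, all $c_i^*$ belong to $\{\kappa,1\}$, and $\mathbf A$ is a zero-one matrix with a bounded number of ones in each column. The bound depends only on $\kappa$ and $\varepsilon$.
\end{theorem}

For example, when $G(x)\geq G(y)$, the constant answer $\frac12\ln2$ approximates $\beta$ with error at most $\frac12\ln2$. By Theorem~\ref{T:gap} with $\kappa=1$, no polynomial algorithm guarantees a smaller constant error unless P${}={}$PSPACE.

Finally, the error in Theorem~\ref{T:reduce} cannot be removed. Recall that the exponential time hypothesis (ETH) asserts that 3-SAT with $s$ variables cannot be solved in time $2^{cs}$ for some $c>0$.

\begin{theorem}\label{T:eth}
Under ETH there is no function $F$ for which $x\succsim y$ can be decided in time $F(m)L^{o(m)}$, or $\beta(x,y)$ can be computed with error $2^{-p}$ in time $F(m)(L+p)^{o(m)}$.
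\end{theorem}

Thus, for computations with high precision, the exponent of the skeleton algorithm has the optimal order. Our algorithms use the special form (\ref{G}). The lower bounds apply to every class of strictly convex functions that contains these free energies.

\subsection{Plan of the paper}
Sec.~\ref{sec:bar} recalls Gorban's criterion and derives (\ref{onebit}). Sec.~\ref{sec:alg} contains the two algorithms. In Sec.~\ref{sec:low} we prove Theorems~\ref{T:gap} and~\ref{T:eth} and treat the maximization of a linear function on a class of $\sim$. The examples in Sec.~\ref{sec:ex} include the diatomic systems that complete the proof of Theorem~\ref{T:space}.

\section{Barriers on the thermodynamic tree\label{sec:bar}}
Put $D^g=\{N\in D\mid G(N)\geq g\}$. We use the following results of \cite[Secs.~2.1 and 3.2]{Gorban2013}.

\begin{proposition}[Gorban]\label{P:Gorban}
Let $G$ be continuous and strictly convex on a bounded convex polyhedron $D$.
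\begin{enumerate}
\item Every point of $D^g$ is joined to a vertex of $D$ by a segment lying in $D^g$.
\item Two vertices belong to one path-connected component of $D^g$ if and only if they are joined by a chain of edges of $D$ lying in $D^g$.
\item $x\succsim y$ if and only if $x$ and $y$ belong to one path-connected component of $D^{G(y)}$.
\end{enumerate}
\end{proposition}

By parts 1 and 2, the maximum in the definition of $\ell(x,y)$ is attained on one of finitely many broken lines. By part 3, $\beta(x,y)=0$ exactly when $x\succsim y$. Concatenation of paths gives
\begin{equation}\label{ultra}
\ell(x,z)\geq\min\{\ell(x,y),\ell(y,z)\}.
\end{equation}

The barrier is the least total increase of $G$ along a path from $x$ to $y$. Indeed, every path has to rise to $G(y)$ from a level not exceeding $\ell(x,y)$. Conversely, let $z$ be the lowest point of an optimal path. Part 3 gives $x\succsim z$ and $y\succsim z$. We can therefore descend from $x$ to $z$ and then ascend monotonically to $y$.

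Let us write
$$G=E-H,\qquad E(N)=\sum_i\mu_iN_i,\qquad H(N)=-\sum_iN_i\ln N_i,$$
with $\mu_i=-\ln c_i^*-1$. By (\ref{norm}), $H\geq0$ on $D$. The function $-t\ln t$ is subadditive, so adding two coordinates together does not increase $H$. The next statement is the classical bound on the entropy of mixing, in the form that we need.

\begin{proposition}\label{P:mix}
On the segment $[x,y]$ we have $G\geq-\ln(e^{-G(x)}+e^{-G(y)})$. In particular, (\ref{onebit}) holds.
\end{proposition}
\begin{proof}
Subadditivity and (\ref{norm}) give
\begin{align*}
H(tx+(1-t)y)&\leq tH(x)+(1-t)H(y)-S(x)\,t\ln t-S(y)(1-t)\ln(1-t)\\
&\leq tH(x)+(1-t)H(y)+h(t).
\end{align*}
Hence $G(tx+(1-t)y)\geq tG(x)+(1-t)G(y)-h(t)$. The minimum of the right hand side over $t\in[0,1]$ is $-\ln(e^{-G(x)}+e^{-G(y)})$.
\end{proof}

Take for $x$ a global maximizer of $G$, and call the descent from $x$ to the equilibrium the trunk of the tree. Proposition~\ref{P:mix} shows that every other branch joins the trunk within $\ln2$ of its top.

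\section{Attainability without the skeleton\label{sec:alg}}

\subsection{Exact solution in polynomial space}
The minimum of $G$ on a segment is in general transcendental, so even a single comparison of levels needs an argument. We use two known facts.

The first is a weak form of a theorem of Nesterenko and Waldschmidt \cite[Theorem~1]{NW}. Let $\alpha$ and $\zeta\neq0$ be algebraic. Let $X\geq2$ bound the degree of $\mathbb Q(\alpha,\zeta)$, the logarithmic Weil heights of $\alpha$ and $\zeta$, and $|\zeta|$. Then, with an absolute constant $C$,
\begin{equation}\label{NW}
|e^\zeta-\alpha|\geq\exp(-X^C).
\end{equation}

The second is that two computations belong to the parallel class NC: forming sums and products of lists of univariate rational polynomials, and deciding whether a system of polynomial equations and inequalities in one variable has a real solution \cite{BKR,Renegar}. They can therefore be done in space polylogarithmic in the input length \cite{Borodin}.

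\begin{lemma}\label{L:segment}
Given non-negative rational vectors $u,v,y$ and a positive rational vector $c^*$, one can decide in polynomial space whether $G\geq G(y)$ on $[u,v]$.
\end{lemma}
\begin{proof}
Put $d=v-u$ and $z(t)=u+td$. Let $q$ be a common denominator of the coordinates of $u,v,y$. We have to compare $G(y)$ with the values of $G$ at the two ends and, if $d\neq0$, at the stationary point in $(0,1)$ when it exists. The stationarity condition $\sum_id_i\ln(z_i(t)/c_i^*)=0$ is the equation $P(t)=0$, where
$$P(t)=\prod_{d_i>0}\Big(\frac{z_i(t)}{c_i^*}\Big)^{qd_i}-\prod_{d_i<0}\Big(\frac{z_i(t)}{c_i^*}\Big)^{-qd_i}.$$
This polynomial is non-zero by strict convexity. Define the polynomials
$$\Theta(t)=\prod_{u_i>0}\Big(\frac{z_i(t)}{c_i^*}\Big)^{qu_i}\prod_{y_i>0}\Big(\frac{c_i^*}{y_i}\Big)^{qy_i},\qquad\zeta(t)=q\big(S(z(t))-S(y)\big).$$
If $\tau$ is the stationary point or $\tau=0$, then
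$$q\big(G(z(\tau))-G(y)\big)=\ln\Theta(\tau)-\zeta(\tau).$$
We thus need the sign of $\Theta(\tau)-e^{\zeta(\tau)}$. The end $v$ is treated by exchanging $u$ and $v$.

The degrees of $P,\Theta,\zeta$ and the bit lengths of their coefficients are at most exponential in a polynomial of the input length. The same is then true of the degree and height of $\tau$, of the heights of $\Theta(\tau)$ and $\zeta(\tau)$, and of $|\zeta(\tau)|$. Let $X$, with $\log X$ polynomial in the input length, bound all these quantities.

Let $\exp_K$ be the Taylor polynomial of the exponential of degree $K$. For a suitable $K=X^{O(1)}$, its error on $[-X,X]$ is less than $\exp(-X^C)$. If $\zeta(\tau)\neq0$, then (\ref{NW}) shows that replacing the exponential by $\exp_K$ preserves the required sign. If $\zeta(\tau)=0$, the replacement changes nothing.

The comparison at $\tau=0$ is now a comparison of rational numbers. The interior comparison is the question whether the system
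$$0<t<1,\qquad P(t)=0,\qquad\Theta(t)<\exp_K(\zeta(t))$$
has a solution. These objects have length $X^{O(1)}$. They can be constructed and tested in space $(\log X)^{O(1)}$, if intermediate results are recomputed whenever needed instead of being stored.
\end{proof}

\begin{proposition}\label{P:space}
The relation $x\succsim y$ is decidable in space $L^{O(1)}$.
\end{proposition}
\begin{proof}
Form a graph whose nodes are $x$, $y$ and the vertices of $D$. Join two nodes if the segment between them lies in $D^{G(y)}$. By Proposition~\ref{P:Gorban}, $x\succsim y$ if and only if $x$ and $y$ are connected in this graph. Nodes have polynomial length and can be recognized in polynomial time. Adjacency is tested by Lemma~\ref{L:segment}. Savitch's algorithm \cite{Savitch} now decides connectivity in polynomial space.
\end{proof}

\subsection{Reduction of the list of components}
We shall need the standard continuity estimate for entropy. If $p,p'\in[0,1]^J$ and $\|p-p'\|_1\leq\sigma\leq1/e$, then
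\begin{equation}\label{Fannes}
|H(p)-H(p')|\leq\sigma\ln(|J|/\sigma).
\end{equation}
The proof of \cite[Theorem~17.3.3]{CT} applies, since it does not use the normalization of $p$ and $p'$.

\begin{lemma}\label{L:core}
Let the energies $\mu_i$ and the level $g$ be rational, let $u,v$ be vertices of $D$, and let $0<\varepsilon\leq1/2$. In time polynomial in the length of the data and in $1/\varepsilon$, one can find a set $J\supseteq\supp u\cup\supp v$ of size $(m/\varepsilon)^{O(m)}$ such that
$$\ell(u,v)\geq g\quad\mbox{implies}\quad\ell_J(u,v)\geq g-\varepsilon .$$
\end{lemma}
\begin{proof}
We may assume that $\varepsilon$ is rational, $u\neq v$ and $E(u),E(v)\geq g$. If the last condition fails, then $\ell(u,v)<g$ and there is nothing to prove. Put $r=m+1$ and $\Lambda=r/\varepsilon$. By linear programming, find a vertex $w$ that maximizes $E$ on $D$.

Suppose first that $E(w)\geq g+\Lambda$. A vertex has at most $m$ non-zero coordinates, so $H(w)\leq m$ and $G(w)\geq g+\ln(1/\varepsilon)$. If $\ell(u,v)\geq g$, then Proposition~\ref{P:mix} gives $G\geq g-\ln(1+\varepsilon)$ on $[u,w]$ and on $[w,v]$. The union of the supports of $u,v,w$ serves as $J$.

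Suppose now that $E<g+\Lambda$ on $D$. The construction has four steps.

{\em Step 1. Energy as a conservation law.} Add a coordinate $N_0$ and put
$$P=\{(N_0,N)\geq0\mid\mathbf AN=b,\ E(N)-\Lambda N_0=g\}.$$
We identify $P$ with $\{N\in D\mid E(N)\geq g\}$. It contains $D^g$, because $H\geq0$. On $P$ we have $N_0\leq1$, and $G$ coincides with
$$\widehat G(N_0,N)=g+\Lambda N_0-H(N).$$
From now on $N$ includes the coordinate $N_0$, so $\|N\|_1\leq2$ on $P$. The entropy still involves only the coordinates $j\geq1$.

Compute $t_j=\max_PN_j\leq1$ and discard the indices with $t_j=0$. A vertex of $P$ has at most $r$ non-zero coordinates. Therefore
\begin{equation}\label{sumt}
\sum_jN_j/t_j\leq r\quad\mbox{on }P .
\end{equation}

{\em Step 2. Groups of similar components.} Let $a_j$ be the $j$th column of the matrix of the $r$ equations that define $P$, and put $w_j=t_ja_j$. Choose a basis $\{w_i\}_{i\in I}$ of the span of these vectors such that
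$$w_j=\sum_{i\in I}\alpha_{ij}w_i,\qquad|\alpha_{ij}|\leq2 .$$
This is a barycentric spanner in the sense of Awerbuch and Kleinberg \cite{AK}. To find it, exchange $w_i$ for $w_j$ as long as some $|\alpha_{ij}|$ exceeds 2. Each exchange more than doubles the modulus of the determinant of the basis, so there are polynomially many exchanges.

For each $i\in I$ take a vertex of $P$ with $N_i=t_i$, and let $z$ be the mean of these vertices. It has at most $r^2$ non-zero coordinates, and $z_i\geq t_i/r$ for $i\in I$.

Put $\delta=c(\varepsilon/r)^2$ and $\eta=\delta/r^2$, where $c$ is a small absolute constant. Divide $[-2,2]^I\times[0,1]$ into at most $(5/\eta)^{r+1}$ cells with sides at most $\eta$. Assign each component $j\geq1$ to the cell of the point $((\alpha_{ij})_{i\in I},t_j)$. Let $J$ consist of one representative of each occupied cell, together with all the components in $I$ and in the supports of $z,u,v$. Then $|J|=(m/\varepsilon)^{O(m)}$. Put $\rho(j)=j$ for $j\in J\cup\{0\}$. For any other $j$, let $\rho(j)$ be the representative of its cell.

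{\em Step 3. Lumping and repair of the balances.} Let $e_j$ be the coordinate vectors. Define
\begin{align*}
R(N)&=\sum_jN_je_{\rho(j)},\\
\Psi(N)&=\sum_j\frac{N_j}{t_j}\Big[t_{\rho(j)}e_{\rho(j)}+\sum_{i\in I}(\alpha_{ij}-\alpha_{i\rho(j)})\,t_ie_i\Big],\\
\Phi(N)&=(1-\delta)\Psi(N)+\delta z .
\end{align*}
Let $N\in P$. The matrix of $P$ sends the square bracket to $w_{\rho(j)}+(w_j-w_{\rho(j)})=w_j$. Hence $\Psi(N)$ and $\Phi(N)$ satisfy the equations of $P$. Only the coordinates $i\in I$ of $\Psi(N)$ can be negative, and by (\ref{sumt}) they are at least $-r\eta t_i\geq-\delta z_i$. Thus $\Phi(N)$ belongs to $P$ and is supported in $J\cup\{0\}$. Moreover, (\ref{sumt}) gives $\|\Psi(N)-R(N)\|_1\leq r(r+1)\eta\leq2\delta$. Consequently
\begin{equation}\label{close}
\|\Phi(N)-R(N)\|_1\leq2\delta+\delta\|z-R(N)\|_1\leq6\delta .
\end{equation}

{\em Step 4. The free energy.} The map $R$ preserves $N_0$ and does not increase $H$, so $\widehat G(R(N))\geq G(N)$. By (\ref{Fannes}), the values of $\widehat G$ at two points of $[0,1]^{J\cup\{0\}}$ at distance at most $6\delta$ differ by at most
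$$6\delta\Lambda+6\delta\ln\frac{|J|}{6\delta}=\frac{6c\varepsilon}{r}+O\Big(\delta r\ln\frac1\delta\Big)=O\Big(c\varepsilon\ln\frac1c\Big).$$
We fix $c$ so that this is at most $\varepsilon$. Then (\ref{close}) gives $G(\Phi(N))\geq G(N)-\varepsilon$ on $P$.

If a path joins $u$ and $v$ in $D^g$, its image under $\Phi$ joins $\Phi(u)$ and $\Phi(v)$ in $D_J\cap D^{g-\varepsilon}$. Since $R(u)=u$, the segment $[u,\Phi(u)]\subset D_J$ lies within $6\delta$ of $u$, and $G\geq g-\varepsilon$ on it. The same holds for $[\Phi(v),v]$. These three pieces form the required path.
\end{proof}

{\em Proof of Theorem~\ref{T:reduce}.} The right inequality in (\ref{reduce}) holds for any $J,u,v$, because the middle expression is the minimum of $G$ on a path from $x$ to $y$. We prove the left inequality with $6\varepsilon$ in place of $\varepsilon$, which is sufficient.

Round each $\mu_i$ to a rational number with error at most $\varepsilon$. By (\ref{norm}) this changes $G$, and hence each expression in (\ref{reduce}), by at most $\varepsilon$. We work with the rounded function.

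The restriction of $G$ to the coordinates in $\supp x$ is differentiable at $x$. Approximate its gradient by a rational vector $p$, with error at most $\varepsilon$ in each coordinate. Find a vertex $u$ of $D_{\supp x}$ that maximizes $p\cdot N$. Then $p\cdot(u-x)\geq0$, and convexity gives
$$G\geq G(x)-\varepsilon\|u-x\|_1\geq G(x)-2\varepsilon\quad\mbox{on }[x,u].$$
Find $v$ from $y$ in the same way. On both segments $G\geq\ell(x,y)-2\varepsilon$. By (\ref{ultra}), also $\ell(u,v)\geq\ell(x,y)-2\varepsilon$.

By Proposition~\ref{P:mix}, $\ell(u,v)$ lies within $\ln2$ of $\min\{G(u),G(v)\}$. We can therefore list $O(1/\varepsilon)$ rational levels, one of which belongs to $[\ell(u,v)-\varepsilon,\ell(u,v)]$. Apply Lemma~\ref{L:core} to each level and let $J$ be the union of the resulting sets. Then $\ell_J(u,v)\geq\ell(x,y)-4\varepsilon$. Undoing the rounding costs a further $2\varepsilon$.

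Finally, apply the skeleton algorithm to $D_J$. A vertex or an edge is determined by its support, which has at most $m+1$ elements. So there are $|J|^{O(m)}$ of them, and they can be listed by running through these supports. The minimum of $G$ on a segment can be approximated in polynomial time by bisection. By Proposition~\ref{P:Gorban}, $\ell_J(u,v)$ is the largest level at which $u$ and $v$ are connected in the labeled graph. The total time is $(m/\varepsilon)^{O(m^2)}L^{O(1)}$.\qquad\endproof

\section{Limits of computation on the tree\label{sec:low}}

\subsection{The mixture associated with a formula}
A {\em flip} changes the value of one Boolean variable. We use the following result. It combines \cite[Theorem~3.1]{Ohsaka} with the proof of the hypothesis of that theorem in \cite{HO,GKMRW}.

\begin{proposition}\label{P:PCRP}
There are constants $B$ and $\gamma\in(0,1)$ with the following property. Given a 3-CNF formula with $M$ clauses, in which each variable occurs in at most $B$ clauses, and two satisfying assignments $\alpha,\omega$, it is PSPACE-hard to distinguish two cases:
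\begin{itemize}
\item[{\rm Yes:}] some sequence of flips leads from $\alpha$ to $\omega$ through satisfying assignments;
\item[{\rm No:}] every sequence of flips from $\alpha$ to $\omega$ meets an assignment that violates more than $\gamma M$ clauses.
\end{itemize}
\end{proposition}

We delete unused variables and negate others so that $\alpha=(1,\ldots,1)$. Call an assignment {\em tolerable} if it violates at most $\gamma M$ clauses. Let $\mathcal K$ be the set of assignments that can be reached from $\omega$ by flips through tolerable assignments. In the No case $\alpha\notin\mathcal K$, and therefore
\begin{equation}\label{far}
\mbox{for each }\rho\in\mathcal K,\mbox{ more than }\gamma M\mbox{ clauses contain a variable }v\mbox{ with }\rho_v=0 .
\end{equation}
Otherwise we could flip the zeros of $\rho$ one by one. The clauses without such variables would stay satisfied, and we would reach $\alpha$ through tolerable assignments.

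Fix $\kappa$, and let $\Delta,\theta,\psi$ be as in (\ref{psi}). Let $\eta>0$ be a constant to be chosen later, and take $k$ with $(1-\gamma/2)^k\leq\eta$. A {\em block} is an ordered $k$-tuple of clauses, with repetitions allowed. There are $R=M^k$ blocks. We shall repeatedly use the following fact: if a set contains at least $\gamma M/2$ clauses, then all but a fraction $\eta$ of the blocks contain a clause from this set.

The components of the mixture are the pairs $(T,s)$. Here $T$ is a block, and $s$ is an assignment of the variables of $T$ that satisfies all its clauses. We write the amount of $(T,s)$ as $p_T(s)/R$. For each variable $v$, order the blocks that contain it. The conservation laws are
\begin{equation}\label{laws}
\sum_sp_T(s)=1,\qquad\sum_{s:\,s_v=1}p_T(s)+\sum_{s:\,s_v=0}p_{T'}(s)=1 .
\end{equation}
The first is imposed for every block $T$. The second is imposed for every $v$ and every pair $T,T'$ of consecutive blocks in the list of $v$. Dependent laws may be omitted.

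The matrix consists of zeros and ones, with at most $3k+1$ ones in a column, and $S=1$ on $D$. The laws say that the $p_T$ are probability distributions and that
$$\xi_v=\sum_{s:\,s_v=1}p_T(s)$$
is the same for all blocks $T$ containing $v$. Such systems of local distributions are familiar from linear programming relaxations \cite{SA}, and tuples of clauses are the usual direct product of PCP theory.

Put $c^*_{T,s}=\kappa$ if $s=\mathbf 1=(1,\ldots,1)$, and $c^*_{T,s}=1$ otherwise. With $G_0=-1-\ln R$, we obtain
\begin{equation}\label{Gform}
G=G_0+\Delta f-\overline H,\qquad f=\frac1R\sum_Tp_T(\mathbf 1),\qquad\overline H=\frac1R\sum_TH(p_T).
\end{equation}
Each satisfying assignment $\rho$ defines a state $N^\rho$, in which every $p_T$ is concentrated on the restriction of $\rho$.

\subsection{Rounding of mixed states}
For $N\in D$, let $\Omega(N)$ be the set of assignments $\rho$ such that $\rho_v=1$ whenever $\xi_v>1/2$, and $\rho_v=0$ whenever $\xi_v<1/2$. This is a non-empty subcube, so it is connected by flips.

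\begin{lemma}\label{L:exit}
Let a path $\varphi$ in $D$ start at $N^\omega$, and suppose that $\Omega(\varphi(t))\not\subseteq\mathcal K$ for some $t$. Then there is a first such moment $t_0$. The set $\Omega(\varphi(t))$ meets $\mathcal K$ for all $t\leq t_0$, and $\overline H(\varphi(t_0))\geq(1-\eta)\ln2$.
\end{lemma}
\begin{proof}
By continuity, $\Omega(\varphi(t'))\subseteq\Omega(\varphi(t))$ for $t'$ close to $t$. Hence the set of moments with $\Omega(\varphi(t))\subseteq\mathcal K$ is open. It contains $0$, so $t_0$ exists and is positive. The same inclusion shows that $\Omega(\varphi(t_0))$ meets $\mathcal K$. Since this subcube is connected and does not lie in $\mathcal K$, it contains an assignment $\rho$ that is not tolerable.

Consider the state $\varphi(t_0)$ and a block $T$ that contains a clause violated by $\rho$. Suppose that $p_T(s)>1/2$ for some $s$. Then for each variable $v$ of $T$ the value $s_v$ has probability greater than $1/2$, so $s$ is the restriction of $\rho$. This is impossible, because $s$ satisfies all the clauses of $T$. Therefore
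$$H(p_T)\geq-\ln\max_sp_T(s)\geq\ln2 .$$
All but a fraction $\eta$ of the blocks are of this kind.
\end{proof}

\begin{lemma}\label{L:alt}
In the No case, let $\Omega(N)$ meet $\mathcal K$, and let $0<\vartheta\leq1/2$. Then
$$f(N)\leq\vartheta+\eta\qquad\mbox{or}\qquad\overline H(N)\geq(1-\eta)h(\vartheta).$$
\end{lemma}
\begin{proof}
By (\ref{far}), more than $\gamma M$ clauses contain a variable with $\xi_v\leq1/2$. So one of two situations occurs.

In the first, at least $\gamma M/2$ clauses contain a variable with $\xi_v\leq\vartheta$. For every block containing such a clause, $p_T(\mathbf 1)\leq\xi_v\leq\vartheta$. Hence $f\leq\vartheta+\eta$.

In the second, at least $\gamma M/2$ clauses contain a variable with $\vartheta<\xi_v\leq1/2$. The entropy of a distribution is at least that of its marginal. So for every block containing such a clause, $H(p_T)\geq h(\xi_v)\geq h(\vartheta)$. Hence $\overline H\geq(1-\eta)h(\vartheta)$.
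\end{proof}

\begin{proposition}\label{P:sound}
In the No case,
$$\ell(N^\omega,N^\alpha)\leq G_0-\ln(1+\kappa)+(2\Delta+1)\eta .$$
\end{proposition}
\begin{proof}
Let $\varphi$ be a path from $N^\omega$ to $N^\alpha$. Since $\Omega(N^\alpha)=\{\alpha\}\not\subseteq\mathcal K$, Lemma~\ref{L:exit} gives a moment $t_0$. We claim that at some point of the path
$$f\leq\theta+2\eta\qquad\mbox{and}\qquad\overline H\geq(1-\eta)h(\theta).$$
If $f(\varphi(t_0))\leq\theta+2\eta$, take the point $\varphi(t_0)$. Otherwise, observe that $f(N^\omega)\leq\eta$ by (\ref{far}). Hence $f=\theta+2\eta$ at some moment before $t_0$, and Lemma~\ref{L:alt} with $\vartheta=\theta$ gives the bound on $\overline H$ there.

At the selected point, (\ref{Gform}) and (\ref{psi}) yield
$$G-G_0\leq\Delta\theta-h(\theta)+(2\Delta+1)\eta=-\ln(1+\kappa)+(2\Delta+1)\eta .$$
\end{proof}

\subsection{The threshold}
{\em Proof of Theorem~\ref{T:gap}.} Choose a rational $\lambda\in(0,\theta)$ so small that $d=-\psi(\lambda)$ satisfies $0<d\leq\varepsilon/2$. Then choose $\eta\leq1/4$ with
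$$\Delta\eta\leq d/4,\qquad(2\Delta+1)\eta\leq\varepsilon/2 .$$
This fixes $k$. Put $M_0=2kB/d$. All these numbers are constants, so the mixture (\ref{laws}) is constructed in polynomial time.

Two kinds of input can be decided directly. If $M<M_0$, we use exhaustive search. If at most $\gamma M$ clauses contain a zero of $\omega$, the answer is Yes by (\ref{far}). For these inputs the reduction outputs the two isomers (\ref{psi}) with $x=(1,0)$. For No it takes $y=(0,1)$. For Yes it takes a fixed rational $y$ with $y_1>\theta$ and $-\varepsilon\leq\psi(y_1)\leq0$.

For the remaining inputs, $f_0=f(N^\omega)\leq\eta$. Put
$$x=N^\alpha,\qquad y=(1-\lambda)N^\omega+\lambda N^\alpha .$$
The states $N^\omega$ and $N^\alpha$ agree on a fraction $f_0$ of the blocks and have disjoint supports on the others. Therefore
\begin{equation}\label{onseg}
G\big((1-t)N^\omega+tN^\alpha\big)=G_0+\Delta f_0+(1-f_0)\psi(t).
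\end{equation}
The function $\psi$ decreases on $[0,\theta]$, so $N^\omega\succsim y$. By the choice of $\eta$,
$$G(x)=G_0+\Delta,\qquad G_0-d\leq G(y)\leq G_0-d/2 .$$
In particular, $\Delta\leq G(x)-G(y)\leq\Delta+\varepsilon$.

In the Yes case, follow the sequence of satisfying assignments $\rho$ from $\alpha$ to $\omega$, and join the consecutive states $N^\rho$ by segments. A flipped variable belongs to at most a fraction $kB/M$ of the blocks. On the corresponding segment these blocks have entropy at most $\ln2$, and the others have entropy zero. Hence
$$G\geq G_0-kB/M\geq G_0-d/2\geq G(y)$$
along the broken line. Continuing from $N^\omega$ to $y$, we obtain a path from $x$ to $y$ in $D^{G(y)}$. By Proposition~\ref{P:Gorban}, $x\succsim y$.

In the No case, $\ell(y,N^\omega)=G(y)\geq\ell(x,y)$. So (\ref{ultra}) gives $\ell(x,y)\leq\ell(N^\alpha,N^\omega)$. By Proposition~\ref{P:sound},
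$$\beta(x,y)\geq\ln(1+\kappa)-d-(2\Delta+1)\eta\geq\ln(1+\kappa)-\varepsilon .$$
This completes the reduction.\qquad\endproof

The conclusion of \cite{Gorban2013} asks for an efficient method of finding the extreme values of a linear function on a class of $\sim$. The same construction shows that none exists in general, even for rough approximation, unless P${}={}$PSPACE.

\begin{corollary}\label{C:class}
Fix $0<\varepsilon<1/2$. Given a perfect mixture, a state $y$ and a linear function $f$ with $0\leq f\leq1$ on $D$, it is PSPACE-hard to distinguish whether $\max_{z\sim y}f(z)$ is at least $1-\varepsilon$ or at most $\varepsilon$.
\end{corollary}
\begin{proof}
Use the construction above with $\kappa=1$, a rational $\lambda\in(0,\varepsilon/2)$, $d=h(\lambda)$, and the function $f$ from (\ref{Gform}). Take $\eta\leq\varepsilon/2$ so small that $d<(1-\eta)h(\varepsilon/2)$. For the directly decided inputs, use two isomers, $f=N_1$ and a pure state $y$.

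In the Yes case put $z=\lambda N^\omega+(1-\lambda)N^\alpha$. By (\ref{onseg}), $G(z)=G(y)$ and $x\succsim z$. Also $x\succsim y$. Thus $y$ and $z$ lie in one component of $D^{G(y)}$, and $z\sim y$. Clearly $f(z)\geq1-\lambda$.

In the No case, any $z\sim y$ is joined to $N^\omega$ by a path in $D^{G(y)}$. On this path $\overline H\leq d<(1-\eta)\ln2$. By Lemma~\ref{L:exit}, $\Omega(z)\subseteq\mathcal K$. Lemma~\ref{L:alt} with $\vartheta=\varepsilon/2$ now gives $f(z)\leq\varepsilon$.
\end{proof}

\subsection{Dependence on the number of conservation laws}
In the $k$-SUM problem we are given sets $X_1,\ldots,X_k$, each of at most $\nu$ integers from $[-W,W]$. The question is whether $a_1+\cdots+a_k=0$ for some $a_i\in X_i$. Under ETH it cannot be solved in time $F(k)\nu^{o(k)}$ for any function $F$, even if $\log W=O(k\log\nu)$ \cite{PW}.

{\em Proof of Theorem~\ref{T:eth}.} Put $Q=2kW$, $w=2^{-12}Q^{-5}$ and $\delta=w/Q$. For each $i$ and each $a\in X_i$, introduce a component with amount $wp_i(a)$. Add two components with amounts $N_+$ and $N_-$. Impose the $m=k+2$ laws
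$$\sum_ap_i(a)=1\quad(i=1,\ldots,k),\qquad N_\pm=\frac14\Big(1\pm\frac\sigma Q\Big),\quad\mbox{where }\sigma=\sum_{i,a}a\,p_i(a).$$
The total amount is $1/2+kw\leq1$. Take all $c^*$ equal to 1. Then, for a constant $G_0$,
$$G=G_0+\chi(\sigma/Q)-w\sum_iH(p_i),$$
where $\chi(s)=\frac14\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]\geq s^2/4$.

Let $x$ and $x'$ be the states that select, respectively, the largest and the smallest element of every $X_i$. We may assume $\sigma(x)>0>\sigma(x')$, since otherwise the answer is immediate.

Suppose that there is no zero sum. Every path from $x$ to $x'$ contains a point with $\sigma=0$. At this point let $a_i$ be a most probable value of $p_i$. Then
$$1\leq\Big|\sum_ia_i\Big|\leq2W\sum_i(1-p_i(a_i))\leq2W\sum_iH(p_i).$$
Hence $\ell(x,x')\leq G_0-w/(2W)\leq G_0-\delta$.

Suppose that $\sum_ia_i=0$. Starting from $x$, replace the selected elements by the $a_i$, one at a time, along segments. The sum $\sigma$ decreases through non-negative integers. On a non-degenerate segment let $t\in[0,1]$ be the parameter measured from its final end. Then $\sigma\geq t$ and $\sum_iH(p_i)=h(t)\leq2\sqrt t$. Therefore
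$$G-G_0\geq\frac{t^2}{4Q^2}-2w\sqrt t\geq-4w(wQ^2)^{1/3}=-\delta/4 .$$
For the second inequality, note that the middle expression is negative only if $\sqrt t<2(wQ^2)^{1/3}$. The same argument applies starting from $x'$. Hence $\ell(x,x')\geq G_0-\delta/4$.

It remains to choose the target state. Let $z$ be the point of $[x,x']$ with $\sigma(z)=0$. Both ends have weight at least $1/Q$ in $z$, so $G(z)\leq G_0-\delta$. On the other hand, $G(x')\geq G_0$. Bisection on $[z,x']$, with the continuity estimate (\ref{Fannes}), finds in polynomial time a rational $y$ such that
$$G_0-\delta/2\leq G(y)\leq G_0-\delta/4 .$$
By convexity $G$ increases from $y$ to $x'$, so $\ell(x',y)=G(y)$. By (\ref{ultra}), $x\succsim y$ if a zero sum exists, and $\beta(x,y)\geq\delta/2$ otherwise. The length $L$ is polynomial in $k$, $\nu$ and $\log W$, and $p=O(\log Q)$ binary digits of $\beta$ separate the two cases. Either algorithm in the statement would thus solve $k$-SUM in time $F'(k)\nu^{o(k)}$.\qquad\endproof

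\section{Chemical thermodynamics: examples\label{sec:ex}}

\subsection{Small systems}
The introductory example of \cite{Gorban2013} has three isomers with $c^*=(1/3,1/3,1/3)$ and total amount 1. Its leaves are at the level $\ln3-1$ and its branching point is at $\ln(3/2)-1$. The barrier between two pure isomers is therefore $\ln2$, and (\ref{onebit}) is an equality.

For a stoichiometric hydrogen--oxygen mixture, with $b_{\rm H}=2b_{\rm O}$, the total amount never exceeds the amount of atoms, $3b_{\rm O}$. In physical units, no side branch of its tree is higher than $3b_{\rm O}RT\ln2$. This holds for every list of molecules and radicals, and for all values of their energies of formation.

\subsection{Exchange of atoms between diatomic molecules}
Take a bipartite graph with parts $\{X_1,\ldots,X_\nu\}$ and $\{Y_1,\ldots,Y_\nu\}$. Regard its vertices as chemical elements, each present in amount $1/\nu$, and its edges as molecules $X_iY_j$. Let all $c^*$ equal 1.

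Then $D$ is the perfect matching polytope of the graph, scaled by $1/\nu$. Its vertices are the perfect matchings. Two of them are adjacent exactly when their symmetric difference is a single cycle \cite[Chapter~18]{Schrijver}. All the vertices have the same free energy $G_0$. On an edge that corresponds to a cycle of length $2l$,
$$G=G_0-\frac l\nu\,h(t),\qquad0\leq t\leq1 .$$
Consequently, the only edges that lie entirely in $D^g$ for $g=G_0-(2/\nu)\ln2$ are those with $l=2$. They are the exchanges
$$X_iY_j+X_{i'}Y_{j'}\to X_iY_{j'}+X_{i'}Y_j .$$

Bonamy et al.\ \cite[Theorem~1]{Bonamy} proved that it is PSPACE-complete to decide whether two perfect matchings $x,x'$ are connected by such exchanges, even in bipartite graphs of maximum degree five. If $x'$ admits no exchange, the question is trivial. Otherwise let $y$ be the midpoint of an exchange edge at $x'$, so that $G(y)=g$. By Proposition~\ref{P:Gorban}, $x\succsim y$ if and only if $x$ and $x'$ are connected by exchanges. Together with Proposition~\ref{P:space}, this proves Theorem~\ref{T:space}.

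\section{Conclusion}
For perfect mixtures, the attainability problem can be solved without building the 1-skeleton of the balance polyhedron. Polynomial memory suffices for the exact answer. With a fixed number of conservation laws and a fixed tolerance, a bounded number of components suffices for the barrier.

The lower bounds show where these improvements stop. Under ETH, high precision requires a running time with exponent proportional to the number of conservation laws. When this number is unrestricted, the bound $\ln(1+e^{-\Delta})$ given by the entropy of mixing is the exact threshold of efficient approximation, unless P${}={}$PSPACE.

These are worst-case statements. The hard mixtures are artificial, and the constants in Theorem~\ref{T:reduce} are large. Three questions remain:
\begin{itemize}
\item Can the factor $(m/\varepsilon)^{O(m^2)}$ be reduced to $(m/\varepsilon)^{O(m)}$?
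\item Does the threshold of Theorem~\ref{T:gap} persist for diatomic molecules? The gap obtained in Sec.~\ref{sec:ex} tends to zero as $\nu$ grows.
\item For which non-ideal free energies can the list of components be reduced as in Theorem~\ref{T:reduce}?
\end{itemize}

\end{document}
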